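\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Turning Point for the Yukawa Interaction]{Uniqueness and Non-degeneracy of the Turning Point for the Hartree Equation with Yukawa Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of the Hartree equation with Yukawa interaction in $\R^3$. We prove that their mass has exactly one critical point as a function of the frequency, and that this point is a non-degenerate minimum. This yields the exact number of solutions of given mass, and the sharp stability threshold for both the Hartree and the Klein--Gordon--Schr\"odinger dynamics.
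\end{abstract}


\maketitle

\section{Statement of the Problem and Main Results}

Bosons attracting each other through a massive scalar field are described, in the mean-field approximation, by the Hartree equation with Yukawa interaction. The same equation determines the standing waves of the Klein--Gordon--Schr\"odinger system. For a massless field it reduces to the Choquard--Pekar equation, whose ground state is unique \cite{lieb} and non-degenerate \cite{lenzmann}, and whose $L^2$-norm is a power of the frequency by scaling. A massive field destroys this scaling. The $L^2$-norm is then no longer monotone, and its turning points govern both the number of solutions and their stability. We shall show that there is exactly one turning point.

In suitable units, the equation reads
\begin{equation}\label{eq}
-\Delta u+\omega u=Vu\,,\qquad -\Delta V+V=u^2\qquad\text{in }\R^3\,.
\end{equation}
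Thus $V=Gu^2$, where $G=(-\Delta+1)^{-1}$ is the convolution with $e^{-|x|}/(4\pi|x|)$. Chen and Wang \cite{chenwang} proved that for every $\omega>0$ there is, up to translations, exactly one positive solution in $H^1(\R^3)$. We denote the radial one by $(u_\omega,V_\omega)$, and its mass by
\begin{equation}
M(\omega)=\int_{\R^3}u_\omega^2\,dx\,.
\end{equation}

\begin{theo}\label{main}
There exists an $\omega_*\in(\frac14,1)$ such that
\begin{equation}
M'<0\ \text{ on }(0,\omega_*)\,,\qquad M'>0\ \text{ on }(\omega_*,\infty)\,,\qquad M''(\omega_*)>0\,.
\end{equation}
Up to translations, the number of positive solutions $u\in H^1(\R^3)$ of \eqref{eq} with $\|u\|_2^2=N$ and arbitrary $\omega\in\R$ is zero if $N<M(\omega_*)$, one if $N=M(\omega_*)$, and two if $N>M(\omega_*)$.
\end{theo}

The pair $(\psi,\phi)=(e^{i\omega t}u_\omega,V_\omega)$ is a standing wave of
\begin{equation}\label{flow}
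i\partial_t\psi=-\Delta\psi-\phi\psi\,,\qquad \varkappa\,\partial_t^2\phi-\Delta\phi+\phi=|\psi|^2\,.
\end{equation}
For $\varkappa=0$ this is the Hartree equation, with energy space $H^1$. For $\varkappa=1$ it is the Klein--Gordon--Schr\"odinger system, with $(\psi,\phi,\partial_t\phi)$ in the energy space $H^1\times H^1\times L^2$. Both are globally well-posed and conserve mass and energy \cite{cazenave,bachelot}. The standing wave is called \emph{stable} if all solutions starting sufficiently close to it in the energy space stay arbitrarily close to its orbit under phase rotations and translations. Otherwise it is called \emph{unstable}.

\begin{theo}\label{stab}
For $\varkappa\in\{0,1\}$, the standing wave $(e^{i\omega t}u_\omega,V_\omega)$ is stable if $\omega>\omega_*$, and unstable if $\omega\leq\omega_*$.
\end{theo}

For the Klein--Gordon--Schr\"odinger system, Kikuchi and Ohta proved instability for sufficiently small $\omega$ \cite{ko1} and stability for sufficiently large $\omega$ \cite{ko2}, and Kikuchi \cite{kikuchi} treated $\omega=1$. The closest earlier work is that of Lv and Zhang \cite{lvzhang}. They show that $M'>0$ on $[1,\infty)$, the range in which $u_\omega$ minimizes the energy at fixed mass, and that there are at least two solutions for every mass above $\min M$. They conjecture in \cite[Remark~1.8]{lvzhang} that $M$ has only one critical point. Theorem~\ref{main} proves this conjecture.

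\begin{rem}
For \emph{local} double-power nonlinearities the analogous question was raised by Lewin and Rota Nodari \cite{lrn}. We refer to \cite{luo} for recent progress, and to \cite{double} for the focusing case, where the sign of $M''$ is determined at every critical point. This is also our strategy. The radial form of \eqref{eq} is of fourth order, however, and scalar Sturm theory does not apply to it. Our substitute is Lemma~\ref{osc}. It implies that $x\cdot\nabla\log u_\omega$ is a convex function of $\partial_\omega\log u_\omega$, which is the key to the sign of $M''$.
\end{rem}

\begin{rem}
The decimal numbers appearing below are exact, and all inequalities between them can be checked by hand.
\end{rem}

\section{Properties of Positive Solutions}

We drop the index $\omega$ and write $\rho=u^2$. Radial functions are regarded as functions of $r=|x|$, and a prime on such a function is the derivative in $r$. Integrals without further specification are over $\R^3$. We set
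\begin{equation}
q=-\frac{u'}{u}\,,\qquad p=-\frac{V'}{V}\,,\qquad \theta=rq\,,\qquad L_-=-\Delta+\omega-V\,,\qquad L_+=L_--2uGu\,.
\end{equation}
Items (i) and (ii) of the following theorem are \cite[Theorem~1.1]{chenwang}, and items (iii) and (iv) are \cite[Theorem~1.3 and Lemma~2.3]{lvzhang}, after rescaling.

\begin{theo}\label{known}
Let $\omega>0$.
\begin{itemize}
\item[(i)] The functions $u$ and $V$ are smooth, and decay exponentially together with all derivatives. Both are strictly completely monotone functions of $r^2$.
\item[(ii)] The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_{x_i}u$. There is a $c>0$ such that $\langle v,L_+v\rangle\geq c\|v\|_{H^1}^2$ for all real radial $v\in H^1$ orthogonal to $Vu$.
\item[(iii)] The map $\omega\mapsto u\in H^2(\R^3)$ is real analytic, and $q(r)\to\sqrt\omega$ as $r\to\infty$.
\item[(iv)] We have $M'>0$ on $[1,\infty)$, and $M(\omega)\to\infty$ as $\omega\to0$ and as $\omega\to\infty$.
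\end{itemize}
\end{theo}

By (i) and Bernstein's theorem, $u$ and $V$ are positive superpositions of Gaussians. In particular, they are log-convex in $r^2$, so that
\begin{equation}\label{logconv}
q/r\ \text{ and }\ p/r\ \text{ are positive and non-increasing on }[0,\infty)\,.
\end{equation}

Next we record the consequences of scaling. Let $D=\int\rho V$, and let $m$ be the first moment of the probability measure $d\nu=D^{-1}se^{-s}(\rho*\rho)(s)\,ds$ on $(0,\infty)$. The function $u$ is a critical point of $\frac12\int(|\nabla v|^2+\omega v^2)-\frac14\langle v^2,Gv^2\rangle$. At $v=\lambda^{3/2}u(\lambda\,\cdot)$ this functional equals
\begin{equation}\label{dil}
\frac{\lambda^2}2\int|\nabla u|^2+\frac\omega2M-\frac D4\int_0^\infty\lambda e^{(1-1/\lambda)s}\,d\nu(s)\,.
\end{equation}
Stationarity at $\lambda=1$ gives $4\int|\nabla u|^2=(1+m)D$. Since $\int|\nabla u|^2+\omega M=D$, and since $G^2$ has the kernel $e^{-|x|}/(8\pi)$, we find
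\begin{equation}\label{poh}
4\omega M=(3-m)D\,,\qquad 2\int V^2=mD\,.
\end{equation}

We shall often compare two radial functions by integrating the equation for their quotient. This technique is used for the Coulomb kernel in \cite{lieb,lenzmann,fs}, and for the Yukawa kernel in \cite{chenwang,lvzhang}. The following form of it suits our needs.

\begin{lem}\label{quot}
Let $f_1,f_2,F_1,F_2$ be smooth on $(0,\infty)$, with $f_2,F_2>0$ and $(-\Delta+a(r))f_i=F_i$ for some function $a$. Assume that $\varphi=r^2(f_1'f_2-f_1f_2')$ vanishes at $0$ and at $\infty$. If $F_1/F_2$ is non-increasing and not constant, then $(f_1/f_2)'<0$.
\end{lem}

\begin{proof}
In a variable $\xi$ with $d\xi=r^2f_2F_2\,dr$ we have $\varphi_\xi=f_1/f_2-F_1/F_2$. Hence $\varphi_{\xi\xi}=c\,\varphi-(F_1/F_2)_\xi$ with a positive function $c$, and the strong maximum principle gives $\varphi<0$.
\end{proof}

The main result of this section states that $V$ is a concave function of $\rho$, provided that $\omega$ is in the range relevant to us.

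\begin{prop}\label{concave}
If $\frac14\leq\omega\leq1$, then $X=V'/\rho'$ is non-decreasing.
\end{prop}

\begin{proof}
We introduce
\begin{equation}
\eps=1-\frac{rq'}{q}\,,\qquad \beta=2r^2\rho X=\frac{r^2|V'|}{q}\,.
\end{equation}
The equation for $u$ is equivalent to the first of the following identities, and the second is obtained by differentiating it:
\begin{equation}\label{ric}
r^2(V-\omega)=\theta(3-\eps-\theta)\,,\qquad r\eps'=\beta-\eps(3-\eps)-2\theta(1-\eps)\,.
\end{equation}

\textit{Step 1: Preliminary bounds.} With $y=V/u$ we have
\begin{equation*}
(r^2u^2y')'=r^2u^3\big(y^2+(1-\omega)y/u-1\big)\,.
\end{equation*}
At a positive maximum of $r^2u^2y'$, the last factor would vanish and have a positive derivative, which is impossible. Hence $y'\leq0$, that is, $p\geq q$.

The difference $z=u-V$ satisfies $(-\Delta+1)z=(1-\omega-z)u$, and therefore $z\leq1-\omega$ by the maximum principle. Differentiating, we obtain $(-\Delta+2r^{-2}+1+u)z'=(1-\omega-z)u'\leq0$, so that $|V'|\leq|u'|$. For $\omega=1$ we get $z=0$.

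Finally, $f=ru$ satisfies $(f'^2-ff'')'=V'f^2<0$, and thus $(\log f)''<0$. In particular, $f$ has a unique critical point $R$, which depends continuously on $\omega$. Moreover $V(R)>\omega$, and $\theta\leq1$ exactly on $(0,R]$. The three bounds of this step can be written as
\begin{equation}\label{three}
\beta\geq r^2V\,,\qquad 4\rho X^2\leq1\,,\qquad \eps<1+1/\theta\,.
\end{equation}

\textit{Step 2: If $3\beta>2\eps$ on $(0,R]$, then $X'\geq0$ everywhere.} From \eqref{eq} we obtain $(\Delta V)'=V'-\rho'$ and $(\Delta\rho)'=4(\omega-V+q/r)\rho'-2\rho V'$. The function $\varphi=r^2\rho'^2X'=r^2(V''\rho'-V'\rho'')$ vanishes at $0$ and $\infty$, and satisfies
\begin{equation}
\varphi'=r^2\rho'^2H\,,\qquad H=(1-4\omega+4V-4q/r)X+2\rho X^2-1\,.
\end{equation}
Suppose that $\varphi$ has a negative minimum. At this point $X'<0$, $H=0$, and
\begin{equation*}
0\leq H'=\frac{1+2\rho X^2}{X}\,X'+\frac{2qX}{r^2}\,(2\eps-3\beta)\,,
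\end{equation*}
so that $3\beta<2\eps$. Moreover, $H=0$, $\omega\geq\frac14$ and \eqref{three} imply $4(V-q/r)X\geq2\rho X^2$, that is, $4r^2V-4\theta\geq\beta$. Using \eqref{three} again, we arrive at $4\theta\leq3\beta<2\eps<2+2/\theta$. Hence $\theta<1$, and the point lies in $(0,R)$, contrary to the hypothesis.

\textit{Step 3: If $X'\geq0$ everywhere, then $r^{-2}(3\beta-2\eps)>0$ on $[0,R]$.} The functions $\beta/r^2$ and $\eps/r^2$ extend smoothly to $r=0$. There $\beta/r^2>0$ by \eqref{logconv}, and $5\eps/r^2<\beta/r^2$ by \eqref{ric}, so the claim holds at the origin. Suppose that $3\beta-2\eps$ has a first zero $r_0\in(0,R]$. Since $r^2\rho$ increases on $(0,R]$, so does $\beta$, and therefore $\eps'(r_0)\geq0$. If $\eps(r_0)\leq1$, then \eqref{ric} gives $r\eps'\leq\frac23\eps-2\eps<0$ at $r_0$, a contradiction. If $\eps(r_0)>1$, then at the first point where $\eps=1$ we have $\beta-2=r\eps'\geq0$. Hence $\beta(r_0)\geq2$ and $\eps(r_0)\geq3$. By \eqref{ric} this means $V(r_0)<\omega$, contradicting $V(R)>\omega$.

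\textit{Step 4: Conclusion.} By elliptic regularity, all derivatives of $u$ and $V$ depend continuously on $\omega$, locally uniformly in $x$. The set of $\omega\in[\frac14,1]$ for which $X'\geq0$ is therefore closed, and it is open by Steps 2 and 3. It contains $\omega=1$, where $X=1/(2u)$.
\end{proof}

\section{Localization of Critical Points}

In this section we show that all critical points of $M$ lie in the range covered by Proposition~\ref{concave}. We do so by deriving two incompatible bounds on $m$. From now on a dot denotes the derivative with respect to $\omega$.

\begin{lem}\label{upper}
If $M'(\omega)\geq0$, then $m^2\leq1.674$.
\end{lem}

\begin{proof}
We first check that $\langle v,L_+v\rangle\geq0$ for all radial $v\perp u$. Since $L_+\dot u=-u$, we have $\langle\dot u,L_+\dot u\rangle=-M'/2\leq0$ and $\langle v,L_+\dot u\rangle=0$. If $\langle v,L_+v\rangle$ were negative, $L_+$ would be non-positive on the two-dimensional span of $v$ and $\dot u$, contradicting Theorem~\ref{known}(ii).

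Taking $v=\frac32u+ru'$, we see that the second derivative of \eqref{dil} at $\lambda=1$ is non-negative. This means that $\int_0^\infty(1+s-s^2)\,d\nu\geq0$. Now $\rho*\rho$ is a positive superposition of Gaussians, so $\nu$ is a mixture of probability densities proportional to $se^{-s-cs^2}$ with $c>0$. By Lemma~\ref{gauss} in the Appendix, the moments $m_k$ of each of these satisfy $1+m_1-m_2\leq1.674-m_1^2$. Averaging and applying Jensen's inequality yields the claim.
\end{proof}

\begin{prop}\label{low}
If $\omega\leq\frac14$, then $M'(\omega)<0$.
\end{prop}

\begin{proof}
We compare $u$ with a bound state of the P\"oschl--Teller potential. Let $a=1.0425$ and $\kappa_0=\sqrt\omega/a$. For $0<\kappa\leq\kappa_0$ we define
\begin{equation}\label{PT}
\tilde u=\frac{\tanh\kappa r}{\kappa r\cosh^a\kappa r}\,,\qquad \tilde V=\frac1{\cosh^2\kappa r}\,,\qquad \tilde q=-\frac{\tilde u'}{\tilde u}\,.
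\end{equation}
A direct computation gives
\begin{equation}\label{PTeq}
(-\Delta+\omega)\tilde u=\big(\kappa^2(a+1)(a+2)\tilde V+\omega-\kappa^2a^2\big)\tilde u\,.
\end{equation}
Since $\kappa^{-2}\geq4a^2$, Lemma~\ref{hyp} shows that $\tilde u^{-2}(-\Delta+1)\tilde V$ is positive and strictly increasing.

We claim that $q\geq\tilde q$ for all $\kappa\leq\kappa_0$. The function $\tilde q/\min\{r,1\}$ depends continuously on $\kappa$ in the supremum norm, and tends to zero as $\kappa\to0$. On the other hand, $q\geq c\min\{r,1\}$ for some $c>0$. The claim thus holds for small $\kappa$, and it suffices to show that $q\geq\tilde q$ implies $q-\tilde q\geq c\min\{r,1\}$ whenever $\kappa<\kappa_0$.

Assume therefore that $u/\tilde u$ is non-increasing. Then $\rho/(-\Delta+1)\tilde V$ is strictly decreasing, and so is $V/\tilde V$ by Lemma~\ref{quot}. It follows that the quotient of $Vu$ by the right side of \eqref{PTeq} is strictly decreasing. Another application of Lemma~\ref{quot} gives $q>\tilde q$ on $(0,\infty)$. The number $u(0)/\tilde u(0)$ is a weighted average of this quotient, and hence smaller than its value at $0$. This gives $\Delta u(0)/u(0)<\Delta\tilde u(0)/\tilde u(0)$, that is, $q'(0)>\tilde q'(0)$. Finally, $q-\tilde q\to\sqrt\omega-\kappa a>0$ at infinity, and the claim is proved.

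Now let $\kappa=\kappa_0$ and $U=\kappa^2(a+1)(a+2)\tilde V$. By \eqref{PTeq} and the positivity of $\tilde u$, we have $-\Delta+\omega\geq U$. Since both $U$ and $\rho/\tilde u^2$ are non-increasing,
\begin{equation}
\frac DM\geq\frac{\int U\rho}{\int\rho}\geq\frac{\int U\tilde u^2}{\int\tilde u^2}=\omega\,\frac{(a+1)(a+2)}{a(a+3/2)}\,.
\end{equation}
The last quotient is a ratio of Beta integrals in the variable $\tanh^2\kappa r$. From \eqref{poh} we conclude that
\begin{equation}
\frac{3-m}4\leq\frac{2.65055625}{6.21430625}<0.426525\,.
\end{equation}
Thus $m>1.2939$ and $m^2>1.6741$, and Lemma~\ref{upper} shows that $M'(\omega)<0$.
\end{proof}

\section{Study of the Linearized Equation}

Throughout this section, $\frac14\leq\omega\leq1$. We define
\begin{equation}
h=\frac{\dot u}u\,,\qquad W=\dot V\,,\qquad g=1-\frac\theta2\,,\qquad Z=V+\frac12rV'\,,
\end{equation}
and consider the system
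\begin{equation}\label{lin}
-\nabla\cdot(\rho\nabla f)=\rho P\,,\qquad (-\Delta+1)P=\rho\,(2f-\sigma)\,.
\end{equation}
Differentiating \eqref{eq} with respect to $\omega$, and differentiating the equations for $\lambda u(\sqrt\lambda\,\cdot)$ and $\lambda V(\sqrt\lambda\,\cdot)$ at $\lambda=1$, we find the two solutions
\begin{equation}\label{two}
(f,P,\sigma)=\Big(h,\ W-1,\ \frac1\rho\Big)\qquad\text{and}\qquad (f,P,\sigma)=\Big(g,\ Z-\omega,\ \frac{V+\omega}\rho\Big)\,.
\end{equation}
In both cases $uf\in H^1$ and $P$ is bounded. Hence $r^2\rho f'=\int_r^\infty\rho Ps^2ds$, and $f'$ is bounded because $q\to\sqrt\omega$. It follows that $W=2G(\rho h)$ and its derivatives decay exponentially. These bounds justify all integrations by parts below.

\begin{lem}\label{osc}
Let $(f,P,\sigma)$ be a linear combination of the solutions \eqref{two}, and let
\begin{equation}
j=-r^2\rho f'\,,\qquad l=-r^2V^2(P/V)'\,.
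\end{equation}
\begin{itemize}
\item[(i)] If $\sigma$ is non-decreasing, then $j\geq0$ and $l\geq0$.
\item[(ii)] If $\sigma$ is non-decreasing on $(0,r_0)$ and non-increasing on $(r_0,\infty)$ for some $r_0\in[0,\infty]$, then there are no points $r_1<r_2$ with $j(r_1)<0<j(r_2)$.
\end{itemize}
\end{lem}

\begin{proof}
We use the variable $\xi=\int_0^r\rho Vs^2ds$, which ranges over a bounded interval. Both $j$ and $l$ vanish at its endpoints. By \eqref{lin} we have $j_\xi=P/V$ and $l_\xi=2f-\sigma-P/V$, and hence
\begin{equation}\label{flux}
-j_{\xi\xi}=\alpha_1l\,,\qquad -l_{\xi\xi}+\alpha_1l=\alpha_2j+\sigma_\xi\,,
\end{equation}
with $\alpha_1=(r^4\rho V^3)^{-1}$ and $\alpha_2=2(r^4\rho^2V)^{-1}$.

\textit{Step 1: A comparison principle.} Let $J,K\geq0$ be continuous functions vanishing at the endpoints, with $J\leq|j|$ and
\begin{equation}\label{sub}
-J_{\xi\xi}\leq\alpha_1K\ \text{ on }\{J>0\}\,,\qquad -K_{\xi\xi}+\alpha_1K\leq\alpha_2J\ \text{ on }\{K>0\}\,.
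\end{equation}
We claim that $J=K=0$. Define the Lipschitz function $\hat f$ by $-r^2\rho\hat f'=J$ and $\int\rho V\hat f=0$. Let $\hat P=2G(\rho\hat f)$, and
\begin{equation*}
\hat J=\int_0^r\rho\hat Ps^2ds\,,\qquad \hat K=-r^2V^2(\hat P/V)'\,.
\end{equation*}
Since $\int\rho\hat P=2\int\rho V\hat f=0$, these two functions vanish at the endpoints. They satisfy $-\hat J_{\xi\xi}=\alpha_1\hat K$ and $-\hat K_{\xi\xi}+\alpha_1\hat K=\alpha_2J$. The maximum principle gives first $\hat K\geq K$, and then $\hat J\geq J$. Consequently,
\begin{equation*}
\langle u\hat f,L_+u\hat f\rangle=\int\rho|\nabla\hat f|^2-\int\rho\hat P\hat f=4\pi\int_0^\infty(J-\hat J)\,|\hat f'|\,dr\leq0\,.
\end{equation*}
Theorem~\ref{known}(ii) implies $\hat f=0$, and the claim follows. Applying it to the negative parts $J=j_-$ and $K=l_-$ proves (i).

\textit{Step 2: Proof of (ii).} Suppose that $j$ is negative at one point and positive at a later one. By the first equation in \eqref{flux}, each maximal interval on which $j\neq0$ contains a point where $l$ has the sign of $j$. Hence there are $z_1<z_2$ with $j,l<0$ at $z_1$ and $j,l>0$ at $z_2$. Let
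\begin{equation*}
y_1=\sup\{r<z_2:\ j(r),l(r)<0\}\,,\qquad y_2=\inf\{r>y_1:\ j(r),l(r)>0\}\,.
\end{equation*}
Then $jl\leq0$ on $[y_1,y_2]$, and this interval contains a zero $x_1$ of $j$ and a zero $x_2$ of $l$. In particular, a point where $jl>0$ lies either to the left of both $x_1$ and $x_2$, or to the right of both.

If $x_2\leq r_0$, it follows that $J=j_-\one_{r<x_1}$ and $K=l_-\one_{r<x_2}$ satisfy \eqref{sub}. If $x_2\geq r_0$, the same is true for $J=j_+\one_{r>x_1}$ and $K=l_+\one_{r>x_2}$. In either case $J\neq0$, which contradicts Step 1.
\end{proof}

\begin{prop}\label{convex}
\leavevmode
\begin{itemize}
\item[(i)] We have $h'<0$ and $(W/V)'<0$ on $(0,\infty)$. Thus $W$ decreases as long as it is positive, and remains non-positive afterwards.
\item[(ii)] We have $g=\frac14+\Phi(h)$, where $\Phi$ is convex, $\Phi'$ is bounded, $\Phi'\geq\omega$ and $\int\rho\,\Phi(h)=0$. In particular, $\theta'>0$.
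\item[(iii)] We have $\omega W\leq V$ and $\omega(W/V)'\geq-p$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma~\ref{osc}(i) applies to the first solution in \eqref{two}. The corresponding $j$ is concave in $\xi$, and it does not vanish identically since $W\not\equiv1$. Hence $j>0$, that is, $h'<0$, and also $W(0)>1$. Since $(-\Delta+1)W=2\rho h$, Lemma~\ref{quot} gives $(W/V)'<0$.

Next we consider $f=g-\gamma h$ with $\gamma\in\R$, for which
\begin{equation}
\sigma=\frac{V+\omega-\gamma}{\rho}\,,\qquad \sigma'=\frac{|\rho'|}{\rho^2}\,(V-\rho X+\omega-\gamma)\,.
\end{equation}
By Proposition~\ref{concave}, $(V-\rho X)'=-\rho X'\leq0$ and $V=\int_r^\infty X|\rho'|\,ds\geq\rho X$. Hence Lemma~\ref{osc}(ii) applies for every $\gamma$, which shows that $\Phi'(h)=g'/h'$ is non-increasing in $r$. Since $h$ is decreasing, $\Phi$ is convex. As $r\to0$, $g'/h'$ has the finite limit $(V(0)-\omega)/(W(0)-1)$. The integral of $\rho\,\Phi(h)$ vanishes because
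\begin{equation}\label{prim}
(r^3\rho)'=r^2\rho\,(3-2\theta)=4r^2\rho\,\Phi(h)\,.
\end{equation}

For $\gamma=\omega$ the function $\sigma$ is non-decreasing, and Lemma~\ref{osc}(i) applies. The inequality $j\geq0$ means that $\Phi'\geq\omega$. It also implies $P(0)\geq0$, that is, $\omega W(0)\leq V(0)$, and hence $\omega W\leq V$ by (i). The inequality $l\geq0$ means that $\omega(W/V)'\geq-\frac12(rp)'$, and $(rp)'\leq2p$ by \eqref{logconv}.
\end{proof}

\begin{lem}\label{chi}
The functions $\dot\rho'/\rho'$ and $W'/V'$ are strictly decreasing.
\end{lem}

\begin{proof}
Let $j=-r^2\rho h'=\int_0^r\rho(W-1)s^2ds$, and let $b=q'+2q/r=V-\omega+q^2$. We have $b=(\theta'+q)/r>0$ and $r^2q=\int_0^rb\,s^2ds$. Since $\dot\rho'/\rho'=2h-h'/q$,
\begin{equation}
\rho\,\Big(\frac{\dot\rho'}{\rho'}\Big)'=\Big(\frac{j}{r^2q}\Big)'\,.
\end{equation}
The right side is negative wherever $W\leq1$, because $j>0$. The set where $W>1$ is an interval starting at $0$, and there it suffices to show that $\rho(W-1)/b$ is strictly decreasing. We use $W'<-pW$, $b'=2qq'-pV$ and $b+q'=2\theta'/r$ to obtain
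\begin{equation*}
b\,\Big(\log\frac{\rho(W-1)}b\Big)'<-\frac{4q\theta'}r-p\,\frac{V-\omega W+q^2W}{W-1}\,.
\end{equation*}
This is negative by Proposition~\ref{convex}, which proves the first assertion. The second follows from Lemma~\ref{quot}, applied to $f_1=-W'$ and $f_2=-V'$ with $a=1+2/r^2$.
\end{proof}

\section{Uniqueness of the Critical Point}

Let $\omega$ be a critical point of $M$. By Proposition~\ref{low} and Theorem~\ref{known}(iv), it lies in $(\frac14,1)$. Our aim is to show that $M''(\omega)>0$. We begin with the identities on which the argument rests.

\begin{lem}\label{ident}
We have $\int W=0$ and $\int V\dot\rho=2\int VW=M$. Moreover,
\begin{align}
M''&=-12\int\rho\,h\,|\nabla h|^2\,,\label{second}\\
\int\big(W^2-|\nabla W|^2\big)&=8\int\rho\,|\nabla h|^2\big(\Phi(h)+2h\Phi'(h)\big)\,.\label{key}
\end{align}
\end{lem}

\begin{proof}
At every frequency, $\int W=\int\dot\rho=M'$, and $\int V\dot\rho=\int\rho W=M$ by \eqref{lin}. Thus $\dot D=2M$. By \eqref{poh} we have $4\omega M+2\int V^2=3D$, and differentiating this twice gives
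\begin{equation}\label{VW}
\int VW=\tfrac12M-\omega M'\,,\qquad \int\big(W^2+V\ddot V\big)=-\tfrac12M'-\omega M''\,.
\end{equation}
This proves the first assertions. The operator
\begin{equation}\label{calL}
\mathcal L(v_1,v_2)=\big(L_-v_1-uv_2,\ \tfrac12(-\Delta+1)v_2-uv_1\big)
\end{equation}
is symmetric on $L^2\times L^2$, and
\begin{equation*}
\mathcal L(\dot u,W)=(-u,0)\,,\quad \mathcal L(ug,Z)=(-\omega u,-\tfrac12V)\,,\quad \mathcal L(\ddot u,\ddot V)=\big(2(W-1)\dot u,\ \dot u^2\big)\,.
\end{equation*}
We pair the last equation with $(\dot u,W)$ and use $\frac12M''=\int(\dot u^2+u\ddot u)$. This gives $M''=-6\int\rho(W-1)h^2$, which is \eqref{second} by \eqref{lin}. Pairing with $(ug,Z)$ instead, and using \eqref{VW} with $M'=0$, we obtain
\begin{equation*}
\frac12\int W^2=2\int\rho(W-1)hg+\int\rho(Z-\omega)h^2=\int\rho\,\big(2g|\nabla h|^2+4h\nabla h\cdot\nabla g\big)\,.
\end{equation*}
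To arrive at \eqref{key}, we insert $g=\frac14+\Phi(h)$ and note that $\int\rho|\nabla h|^2=\int\rho hW=\frac12\int(|\nabla W|^2+W^2)$.
\end{proof}

We shall prove that the left side of \eqref{key} is negative, whereas the right side is non-negative if $M''\leq0$.

\begin{prop}\label{left}
$\int W^2<\int|\nabla W|^2$.
\end{prop}

\begin{proof}
Since $h$ is decreasing and $\int\rho h=0$, the function $\eta=(r^3\rho)^{-1}\int_0^r\dot\rho\,s^2ds$ is positive. We claim that it is non-decreasing. For $\gamma\in\R$, the set where $\Phi(h)-\gamma h<0$ is an interval, by convexity. The function $\int_0^r\rho\,(\Phi(h)-\gamma h)s^2ds$ vanishes at $0$ and $\infty$, and therefore cannot be negative at one point and positive at a later one. By \eqref{prim} it equals $\frac14r^3\rho\,(1-2\gamma\eta)$, and the claim follows.

Now let $\Sigma=\int_0^r(\dot\rho-2W)s^2ds$, which vanishes at $0$ and $\infty$. It is not identically zero, since otherwise $-\Delta W=W$. From $(-\Delta+1)W=\dot\rho$ we deduce that
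\begin{equation}
-\Sigma''+\frac2r\Sigma'+\Sigma=r^3\rho\,\Big(\frac{2q}r\,\frac{\dot\rho'}{\rho'}-\eta\Big)\,.
\end{equation}
By \eqref{logconv}, Lemma~\ref{chi} and the monotonicity of $\eta$, if the right side is positive at some point, then it is positive at all earlier points. Hence a negative minimum of $\Sigma$ cannot precede a positive maximum. On the other hand, Lemma~\ref{ident} gives
\begin{equation*}
4\pi\int_0^\infty\Sigma\,|V'|\,dr=\int V(\dot\rho-2W)=0\,.
\end{equation*}
There is thus an $r_0\in(0,\infty)$ such that $\Sigma\geq0$ on $(0,r_0)$ and $\Sigma\leq0$ on $(r_0,\infty)$. Since $\chi=W'/V'$ is strictly decreasing, we conclude that
\begin{equation*}
\int\big(|\nabla W|^2-W^2\big)=\int W(\dot\rho-2W)=4\pi\int_0^\infty\Sigma\,|V'|\,\big(\chi-\chi(r_0)\big)\,dr>0\,.\qedhere
\end{equation*}
\end{proof}

For the right side of \eqref{key} we need to control the negative part of $W$.

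\begin{lem}\label{dip}
$W\geq-\frac12$.
\end{lem}

\begin{proof}
Fix $r_0$, and let $k=W/V$ and $t=V(r_0)$. By Proposition~\ref{convex}(i) and (iii), we have $\omega k\leq\omega k(r_0)+\log_+(V/t)$ everywhere. We multiply by $V$ and integrate. Since $\int W=0$ and $\int V=M$,
\begin{equation}\label{dip1}
-\omega M\,W(r_0)\leq t\int V\log_+(V/t)\,.
\end{equation}
For $0<z<1$, the function $2z(z-1-\log z)$ attains its maximum at the root of $-\log z=2(1-z)$, where it equals $2z(1-z)$. This root is smaller than $0.205$, so the maximum is smaller than $0.326$. With $z=t/T$, it follows that $\int_0^T\big(t\log_+(v/t)-0.326\,v\big)\,dv\leq0$ for all $T>0$. The same is then true after inserting any non-negative, non-increasing weight.

In the variable $v=V(r)$ we have $V\,dx=4\pi(r^2/p)\,dv$, and $r^2/p$ is non-increasing in $v$ by \eqref{logconv}. Hence the right side of \eqref{dip1} is at most $0.326\int V^2$. Lemma~\ref{upper} gives $m<1.294$, and by \eqref{poh}
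\begin{equation*}
-W(r_0)\leq0.326\,\frac{2m}{3-m}<0.326\cdot1.52<\frac12\,.\qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{right}
If $M''(\omega)\leq0$, then $\int\rho\,|\nabla h|^2\big(\Phi(h)+2h\Phi'(h)\big)\geq0$.
\end{prop}

\begin{proof}
Let $\E$ and $\Prob$ refer to the probability measure $M^{-1}\rho\,dx$, so that $\E h=0$ and $\E W=1$. For $s\in\R$ we define $J(s)=\E[(W-1)\one_{h>s}]$. By \eqref{lin}, $J(h(r))=4\pi M^{-1}r^2\rho|h'|$. Hence $J\geq0$, and $\E[|\nabla h|^2\varphi(h)]=\int_\R J\varphi\,ds$ for any function $\varphi$. We set
\begin{equation}
\ell=\int_\R J\,ds\,,\qquad n=\int_\R sJ\,ds\,.
\end{equation}
By \eqref{second}, our assumption is that $n\geq0$. Since $\E\,\Phi(h)=0$, we have to show that the linear functional
\begin{equation}
\Lambda(\varphi)=\int_\R J\,(\varphi+2s\varphi')\,ds-\ell\,\E\,\varphi(h)
\end{equation}
is non-negative at $\varphi=\Phi$. Now $\Lambda(1)=0$ and $\Lambda(s)=3n\geq0$, and $\Phi$ is convex and increasing with bounded derivative. It therefore suffices to consider $\varphi(s)=(s-t)_+$ with $t\in\R$.

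\textit{Step 1: Monotonicity of $J$ relative to the tails of $h$.} For $s\geq0$ we write
\begin{equation*}
F_\pm(s)=\Prob(\pm h>s)\,,\qquad J(\pm s)=w_\pm(s)F_\pm(s)\,,\qquad e=\int_0^\infty F_+\,ds=\int_0^\infty F_-\,ds\,.
\end{equation*}
Thus $1+w_+$ is the average of $W$ over a ball, which shrinks as $s$ grows. This average is at least $1$, and hence exceeds the boundary value of $W$, by Proposition~\ref{convex}(i). Therefore $w_+$ is non-decreasing. Similarly, $1-w_-$ is the average of $W$ over the exterior of a ball, which grows with $s$. Whenever this average is positive it is below the boundary value of $W$, and hence decreasing. Therefore $w_*=\min\{w_-,1\}$ is non-decreasing. Lemma~\ref{dip} gives $w_-\leq\frac32$, so that $w_*\leq w_-\leq\frac32w_*$.

\textit{Step 2: A bound on $\ell$.} Let $\mu_\pm=\int_0^\infty s\,w_\pm F_\pm\,ds$ and $\mu_*=\int_0^\infty s\,w_*F_-\,ds$. Since $\mu_+=\mu_-+n$, we have
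\begin{equation}\label{mus}
\mu_*+n\leq\mu_+\leq\tfrac32(\mu_*+n)\,.
\end{equation}
We apply Lemma~\ref{cheb}(i) to $(w_+,F_+)$ and to $(w_*,F_-)$. As $F_+(0)+F_-(0)=1$, this yields
\begin{equation}\label{ell}
e\,\ell\leq2F_+(0)\mu_++3F_-(0)\mu_*\leq3(\mu_*+n)\,.
\end{equation}

\textit{Step 3: Conclusion.} Let $t\geq0$. By Lemma~\ref{cheb}(ii),
\begin{equation*}
\Lambda\big((s-t)_+\big)=\int_t^\infty\big((3s-t)w_+-\ell\big)F_+\,ds\geq\Big(\frac{3\mu_+}e-\ell\Big)\int_t^\infty F_+\,ds\,,
\end{equation*}
which is non-negative by \eqref{mus} and \eqref{ell}. For the remaining values of the parameter we write $(s+t)_+=s+t+(-s-t)_+$, and obtain in the same way
\begin{equation*}
\Lambda\big((s+t)_+\big)=3n+\int_t^\infty\big((3s-t)w_--\ell\big)F_-\,ds\geq3n+\Big(\frac{3\mu_*}e-\ell\Big)\int_t^\infty F_-\,ds\,.
\end{equation*}
By \eqref{ell}, the last term is at least $-3n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
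The identity \eqref{key} and Propositions~\ref{left} and~\ref{right} show that $M''>0$ at every critical point of $M$. Hence there is at most one. Since $M'<0$ on $(0,\frac14]$ and $M'>0$ on $[1,\infty)$, there is exactly one, and it lies in $(\frac14,1)$.

For $\omega\leq0$ a positive solution of \eqref{eq} would be superharmonic. It would then be bounded below by a multiple of $1/|x|$ at infinity, and not belong to $L^2$. The number of solutions of given mass thus follows from the uniqueness at fixed $\omega>0$ and Theorem~\ref{known}(iv).
\end{proof}

\section{The Stability Threshold}

Away from $\omega_*$, stability is decided by the sign of $M'$. At $\omega_*$ we use $M''(\omega_*)>0$, following the approach to degenerate bound states in \cite{cp,ohta,maeda}.

\begin{proof}[Proof of Theorem \ref{stab}]
The flow \eqref{flow} conserves $\|\psi\|_2^2$ and the action
\begin{equation}
S_\omega=\frac12\int\big(|\nabla\psi|^2+(\omega-\phi)|\psi|^2\big)+\frac14\int\big(|\nabla\phi|^2+\phi^2+\varkappa(\partial_t\phi)^2\big)\,.
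\end{equation}
The standing wave is a critical point of $S_\omega$, and the critical value $d(\omega)$ satisfies $d'=M/2$. The Hessian in the direction $(v_1+iv_3,v_2,v_4)$ equals
\begin{equation}\label{hess}
\langle v_1,L_+v_1\rangle+\tfrac12\|v_2-2G(uv_1)\|_{H^1}^2+\langle v_3,L_-v_3\rangle+\tfrac\varkappa2\|v_4\|_2^2\,.
\end{equation}
By Theorem~\ref{known}(ii) it has exactly one negative direction, and its kernel is generated by the symmetries. The rest of its spectrum is positive and bounded away from zero. Under these conditions the standing wave is stable if $d''>0$ \cite{weinstein,gss}, and unstable under radial perturbations if $d''<0$ \cite{gss}; for $\varkappa=0$ see also \cite[Theorem~1.5]{lvzhang}. By Theorem~\ref{main}, only the case $\omega=\omega_*$ remains.

Let $\omega=\omega_*$, and let $u,V,\dot u,W$ refer to this frequency. For small $\delta>0$, consider the radial solution with $\psi(0)=(1-\delta)u$ and, if $\varkappa=1$, with $\phi(0)=V$ and $\partial_t\phi(0)=0$. If the standing wave were stable, this solution would stay arbitrarily close to the circle $(e^{i\vartheta}u,V,0)$. Since $\langle Vu,\dot u\rangle=M/2\neq0$, we could then choose $\vartheta(t)$ and a small $\lambda(t)$ such that
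\begin{equation*}
e^{-i\vartheta}\psi=u_{\omega+\lambda}+v_1+iv_3\,,\qquad \phi=V_{\omega+\lambda}+v_2\,,\qquad \langle Vu,v_1\rangle=\langle u,v_3\rangle=0\,.
\end{equation*}
Let $\|v\|^2=\sum_{i=1}^3\|v_i\|_{H^1}^2+\varkappa\|\partial_t\phi\|_2^2$. The form \eqref{hess} is coercive under these orthogonality conditions, and this persists at the frequency $\omega+\lambda$. The conservation laws and $d''(\omega)=0$ thus give
\begin{equation}\label{vbound}
c\,\|v\|^2\leq S_{\omega+\lambda}-d(\omega+\lambda)=O\big(\delta^2+\delta|\lambda|+|\lambda|^3\big)\,.
\end{equation}

We now differentiate the bounded quantity $A=\langle\dot u,v_3\rangle+\frac\varkappa2\langle W,\partial_t\phi\rangle$. With $\psi_1=u_{\omega+\lambda}+v_1$, we have $\partial_tv_3=-(-\Delta-\phi+\partial_t\vartheta)\psi_1$. Since $v_3\perp u$, we may replace $\dot u$ by $\dot u-\gamma u$ in $\langle\dot u,\partial_tv_3\rangle$, where $\gamma=\langle\dot u,\psi_1\rangle/\langle u,\psi_1\rangle$. This function is orthogonal to $\psi_1$, so $\partial_t\vartheta$ can then be replaced by $\omega+\lambda$. Moreover, $\gamma=O(|\lambda|+\|v\|)$ because $\langle\dot u,u\rangle=0$. Using \eqref{eq} and \eqref{calL}, we find that up to errors of order $(|\lambda|+\|v\|)\|v\|$,
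\begin{equation*}
\partial_tA=-\big\langle(\dot u,W),\mathcal L(v_1,v_2)\big\rangle=\langle u,v_1\rangle=\tfrac12\big((1-\delta)^2M(\omega)-M(\omega+\lambda)\big)\,.
\end{equation*}
Since $M''(\omega)>0$, the right side is at most $-c(\delta+\lambda^2)$. By \eqref{vbound}, the errors are $O\big((\delta+|\lambda|)^{1/2}(\delta+\lambda^2)\big)$. Hence $\partial_tA\leq-c\delta/2$ for all times, which contradicts the boundedness of $A$.
\end{proof}

\appendix

\section{Elementary Inequalities}

This appendix contains the three one-dimensional estimates used above. The first one entered the proof of Lemma~\ref{upper}.

\begin{lem}\label{gauss}
For $c>0$, let $m_k$ be the moments of the probability density proportional to $se^{-s-cs^2}$ on $(0,\infty)$. Then $\gamma=m_1+m_1^2-m_2\leq0.674$.
\end{lem}

\begin{proof}
Since $\gamma\to0$ as $c\to0$ and as $c\to\infty$, it suffices to consider a critical point of $c\mapsto\gamma$. We abbreviate $x=m_1$. Integration by parts gives $2=x+2cm_2$ and $3x=m_2+2cm_3$. Hence $\gamma\leq x<2$ and $(2-x)m_3=m_2(3x-m_2)$. Rescaling $s$ shows that $-2c\,\partial_cm_k=(k+x)m_k-m_{k+1}$. Therefore $\partial_c\gamma=0$ means that $(1+2x)\gamma-(2+x)m_2+m_3=0$. Eliminating $m_2$ and $m_3$, we obtain
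\begin{equation}
\gamma^2-(6+2x-x^2)\gamma+4x+2x^2-2x^3=0\,.
\end{equation}
For fixed $x\in(0,2)$ the left side is decreasing in $\gamma\leq3$. At $\gamma=0.674$ it equals
\begin{equation*}
-(x-1.246)^2(2x+2.31)-0.00341204+0.000512\,x<0\,.\qedhere
\end{equation*}
\end{proof}

The second one concerns the comparison functions \eqref{PT}, rescaled to $\kappa=1$.

\begin{lem}\label{hyp}
Let $a=1.0425$, $\kappa=1$ and $\delta\geq4a^2-4$. Then $Q=\tilde u^{-2}(-\Delta+4+\delta)\tilde V$ is positive and strictly increasing.
\end{lem}

\begin{proof}
Let $c=r\coth r\geq1$ and $y=r^2/\sinh^2r\leq1$. Then
\begin{equation}
Q=(\delta c^2+6y+4c)\cosh^{2a-2}r\,.
\end{equation}
Using $c^2=r^2+y$, $rc'=c-y$ and $ry'=-2y(c-1)$, we compute
\begin{equation*}
rQ'\cosh^{2-2a}r=2\delta r^2-(2\delta+12)y(c-1)+4(c-y)+0.085\,r^2\big(\delta c+6y/c+4\big)\,.
\end{equation*}
Lazarevi\'c's inequality $\cosh r\leq(\sinh r/r)^3$ \cite{mitrinovic} states that $cy\leq1$. Hence $y/c\geq y^2\geq2y-1$, which implies $c-y\geq2y(c-1)$. Since also $c-1\leq r^2/3$, the right side above is at least $r^2$ times
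\begin{equation*}
2\delta-\tfrac13(2\delta+4)y+0.085\,(\delta+4+6y^2)\,.
\end{equation*}
This expression is increasing in $\delta$ and decreasing in $y\in(0,1]$. We have $\delta>0.347$, and for $\delta=0.347$ and $y=1$ the expression exceeds $0.008$.
\end{proof}

The third one was used in the proof of Proposition~\ref{right}.

\begin{lem}\label{cheb}
Let $F\geq0$ be continuous and non-increasing on $[0,\infty)$, and let $w\geq0$ be bounded, continuous and non-decreasing on $\{F>0\}$. Assume that $\int_0^\infty sF\,ds<\infty$, and set $e=\int_0^\infty F\,ds$ and $\mu=\int_0^\infty swF\,ds$. Then
\begin{itemize}
\item[(i)] $e\int_0^\infty wF\,ds\leq2F(0)\mu$,
\item[(ii)] $e\int_t^\infty(3s-t)wF\,ds\geq3\mu\int_t^\infty F\,ds$ for all $t\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Chebyshev's integral inequality gives $\int_0^\infty wF\,ds\int_0^\infty sF\,ds\leq e\mu$, and $0\leq F\leq F(0)$ implies $e^2\leq2F(0)\int_0^\infty sF\,ds$. This proves (i).

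For (ii) we show that $\int_t^\infty(3s-t)wF\,ds\big/\int_t^\infty F\,ds$ is non-decreasing on $\{F>0\}$. Its derivative has the sign of
\begin{equation*}
2tF(t)\int_t^\infty\big(w-w(t)\big)F\,ds+3F(t)\int_t^\infty(s-t)wF\,ds-\int_t^\infty F\,ds\int_t^\infty wF\,ds\,.
\end{equation*}
The first term is non-negative. So is the sum of the other two, by (i) applied to $F(t+\cdot)$ and $w(t+\cdot)$.
\end{proof}

\end{document}
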